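\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stmod}{Stmod}
\newcommand{\Sflat}{\Stmod_{\mathrm{flat}}}
\newcommand{\Sproj}{\Stmod_{\mathrm{proj}}}
\newcommand{\Sinj}{\Stmod_{\mathrm{inj}}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dtensor}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Realizing triangulated categories as stable module categories}
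\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stable module category, Gorenstein flat, coherent ring, well generated triangulated category}

\begin{abstract}
We determine which triangulated categories are stable module categories of rings. The injective stable module categories are exactly the well generated algebraic triangulated categories. The flat stable module categories, and also the projective ones, are exactly the kernels of derived tensor functors on derived categories of dg categories. In each case the ring can be taken coherent on the appropriate side. Ding-Chen rings give exactly the compactly generated algebraic triangulated categories. For algebras over a field, the projective and injective stable module categories can be prescribed independently. If both are compactly generated, the algebra can be taken coherent on both sides.
\end{abstract}

\maketitle

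\section{introduction}

The stable module category of a quasi-Frobenius ring is the triangulated category obtained by setting the projective-injective modules equal to zero. Abelian model structures have been used to extend it to Gorenstein rings by Hovey~\cite{hovey}, to Ding-Chen rings by Gillespie~\cite{gil-ding}, and to all rings by Bravo, Gillespie and Hovey~\cite{BGH}, who attach to each ring a \textbf{projective} and an \textbf{injective stable module category}. In~\cite{gil-flat} Gillespie built a third model, over right coherent rings, from the Gorenstein flat modules. Its homotopy category is the \textbf{flat stable module category}. Over these rings it agrees with the projective one~\cite{EG}, and \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek have since constructed it over any ring~\cite{SS}. So the question of existence is settled. Much less is known about what these categories are, and~\cite{gil-flat} ends with the question of when the projective and injective ones agree.

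The main purpose of this paper is to find all the triangulated categories that these constructions produce. The answer is Theorem~\ref{thm-main}. Up to triangle equivalence:
\begin{itemize}
\item The injective stable module categories are exactly the well generated algebraic triangulated categories.
\item The flat stable module categories, and likewise the projective ones, are exactly the \textbf{tensor kernels} $\{X\in D(\cat{A}) \mid M\dtensor_{\cat{A}}X=0\}$, where $\cat{A}$ is a small dg category and $M$ is a right dg module.
\item The stable module categories of Ding-Chen rings are exactly the compactly generated algebraic triangulated categories.
\end{itemize}
Left coherent rings suffice in the first case and right coherent rings in the second. For example, the derived category of any Grothendieck category is the stable category of Gorenstein injective modules over a left coherent ring.

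We also determine which \emph{pairs} of categories occur, for algebras over a field. Theorem~\ref{thm-independence} says that any tensor kernel and any well generated algebraic triangulated category are the projective and the injective stable module category of a single algebra. If both are compactly generated, the algebra can be taken left and right coherent. So the two homotopy categories compared at the end of~\cite{gil-flat} can be entirely unrelated, even for coherent rings.

Earlier structure theorems assume some finiteness of the ring. The projective and injective categories are equivalent and compactly generated over Gorenstein rings~\cite{hovey}, noetherian rings with a dualizing complex~\cite{IK}, and Ding-Chen rings~\cite{gil-ding,stovicek}; see~\cite{WE} for further cases. Recent examples of Zhang~\cite{czhang} and of Dai and Hu~\cite{DH} show that familiar properties of Gorenstein modules can fail over coherent rings. On the side of realization, Chen~\cite{chen} embeds Frobenius categories into categories of Gorenstein projective functors. Kalck, Iyama, Wemyss and Yang~\cite{KIWY} give conditions under which a Frobenius category consists of the finitely generated Gorenstein projective modules over a Gorenstein ring. Our starting point is the description of algebraic triangulated categories by dg modules, due to Keller~\cite{keller} and Porta~\cite{porta}.

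The construction has two steps. In Section~\ref{sec-dg} we turn a dg category $\cat{A}$ into a Ding-Chen ring $S$ with stable module category $D(\cat{A})$. In Section~\ref{sec-triangular} we pass to a triangular matrix ring $\left(\begin{smallmatrix}B&M\\0&S\end{smallmatrix}\right)$. Gorenstein modules over such rings have been studied in~\cite{pzhang,EHSL} and elsewhere, usually under compatibility conditions requiring $M\otimes_S-$ to keep exact complexes of projectives exact. We use the failure of these conditions: for suitable $B$, the complexes that survive are just those that $M$ does keep exact. Sections~\ref{sec-main} and~\ref{sec-independence} contain the two main theorems.

\section{preliminaries}\label{sec-prelims}

We let $k$ be $\Z$ or a field. Rings are $k$-algebras, and categories and functors are $k$-linear; for $k=\Z$ this is no restriction. Rings have an identity, except for the auxiliary rings $\Lambda$, $A$, $A[\delta]$ and $\Gamma$ of Section~\ref{sec-dg}. Modules are left modules unless we say otherwise, and right $R$-modules are $R^{\op}$-modules. Complexes are indexed cohomologically. We write $N^+=\Hom_{\Z}(N,\mathbb{Q}/\Z)$.

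\subsection{Stable module categories}
A module $W$ is \textbf{FP-injective} if $\Ext^1(F,W)=0$ for all finitely presented $F$, or equivalently, if it is a pure submodule of an injective module. It is \textbf{absolutely clean} if $\Ext^1(F,W)=0$ whenever $F$ has a resolution by finitely generated projectives. Over a left coherent ring the two notions agree. Over any ring there is a set of absolutely clean modules from which all others are obtained as transfinite extensions~\cite[Proposition~2.7]{BGH}.

\begin{definition}
For a ring $R$ we define three full triangulated subcategories of the chain homotopy category of $R$-modules.
\begin{itemize}
\item $\Sflat(R)$ consists of the exact complexes of projectives $P$ such that $W\otimes_RP$ is exact for all injective right modules $W$.
\item $\Sproj(R)$ consists of the exact complexes of projectives $P$ such that $W\otimes_RP$ is exact for all absolutely clean right modules $W$.
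\item $\Sinj(R)$ consists of the exact complexes of injectives $I$ such that $\Hom_R(W,I)$ is exact for all absolutely clean modules $W$.
\end{itemize}
\end{definition}

The last two are the projective and injective stable module categories of~\cite{BGH}. The first is equivalent to the homotopy category of the Gorenstein flat model structure; see~\cite[Section~5]{EG} for right coherent rings and~\cite[Section~4]{SS} in general. If $W$ is a pure submodule of $E$, then $(W\otimes_RP)^+$ is a direct summand of $(E\otimes_RP)^+$. So ``injective'' may be replaced by ``FP-injective'' in the definition of $\Sflat(R)$. In particular $\Sflat(R)=\Sproj(R)$ when $R$ is right coherent.

\begin{theorem}[Neeman~{\cite[Section~8]{neeman-flat}}, \v{S}\v{t}ov\'{\i}\v{c}ek~{\cite[Section~5]{stovicek}}]\label{thm-pure}
Over any ring, a pure exact complex of pure projective modules is contractible. For each complex $F$ of flat modules there is a complex $P$ of projectives and a chain map $P\to F$ with pure exact cone.
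\end{theorem}

\begin{lemma}\label{lemma-zero}
If $\Sinj(R)=0$, then $\Sproj(R^{\op})=0$.
\end{lemma}

\begin{proof}
Let $P\in\Sproj(R^{\op})$. Since $\Hom_R(W,P^+)\cong(P\otimes_RW)^+$, we have $P^+\in\Sinj(R)$. So $P^+$ is contractible. Then $P$ is pure exact, and Theorem~\ref{thm-pure} applies.
\end{proof}

\subsection{Ding-Chen rings}
A \textbf{Ding-Chen ring} is a left and right coherent ring of finite FP-injective dimension over itself on both sides. Its modules carry a projective and an injective abelian model structure, and in both the trivial objects are the modules of finite flat dimension. We write $\Stmod(S)$ for the common homotopy category. We need the following facts.

\begin{theorem}[Gillespie~{\cite[Section~4]{gil-ding}}, \v{S}\v{t}ov\'{\i}\v{c}ek~{\cite[Proposition~7.9]{stovicek}}]\label{thm-ding-chen}
Let $S$ be a Ding-Chen ring.
\begin{enumerate}
\item Every exact complex of projectives lies in $\Sflat(S)$, and every exact complex of injectives lies in $\Sinj(S)$.
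\item The cycle functor $Z^0$ gives triangle equivalences from $\Sflat(S)$ and $\Sinj(S)$ to $\Stmod(S)$. These categories are compactly generated.
\item For $P\in\Sflat(S)$, the morphisms $Z^0P\to N$ in $\Stmod(S)$ are the homomorphisms modulo those factoring through a projective. For $I\in\Sinj(S)$, we have
$H^n\Hom_S(N,I)\cong\Hom_{\Stmod(S)}(N,\Sigma^nZ^0I)$.
\end{enumerate}
\end{theorem}

Part (3) is the usual description of morphisms from a cofibrant object to a fibrant one, applied to the two model structures.

\subsection{Algebraic triangulated categories}
A triangulated category is \textbf{algebraic} if it is equivalent to the stable category of a Frobenius category. Full triangulated subcategories of chain homotopy categories are algebraic. We refer to~\cite{krause} for well generated categories. In such a category, the right orthogonal of the localizing subcategory generated by a set is equivalent to the Verdier quotient, and is well generated. The kernel of a coproduct-preserving exact functor between well generated categories is also well generated~\cite[Section~7]{krause}.

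For a small dg category $\cat{A}$, let $D(\cat{A})$ be the derived category of left dg modules.

\begin{definition}
For a right dg $\cat{A}$-module $M$ we set
\begin{align*}
\cat{K}(M)&=\{X\in D(\cat{A})\mid M\dtensor_{\cat{A}}X=0\},\\
M^{\perp}&=\{Y\in D(\cat{A}^{\op})\mid \RHom(M,Y)=0\}.
\end{align*}
A triangulated category equivalent to some $\cat{K}(M)$ is called a \textbf{tensor kernel}.
\end{definition}

These are the analogs of the homological Bousfield classes of stable homotopy theory.

\begin{theorem}[Keller, Porta~\cite{porta}; see~{\cite[Section~3.6]{keller}}]\label{thm-porta}
An algebraic triangulated category is compactly generated if and only if it is equivalent to $D(\cat{A})$ for some small dg category $\cat{A}$. It is well generated if and only if it is equivalent to the quotient of such a category by a localizing subcategory generated by a set; that is, to some $M^{\perp}$.
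\end{theorem}

\section{The Ding-Chen ring of a dg category}\label{sec-dg}

A dg category is \textbf{semi-free} if its underlying graded category is free on a set of homogeneous arrows $\bigcup_iQ_i$, where $\emptyset=Q_0\subseteq Q_1\subseteq\cdots$ and the differential of each arrow in $Q_i$ is a linear combination of paths in $Q_{i-1}$. Every small dg category receives a surjective quasi-isomorphism from a semi-free one with the same objects~\cite{drinfeld}. Restriction along it identifies the derived categories, compatibly with $\dtensor$. So in this section we take $\cat{A}$ to be semi-free. Everything below holds equally for right modules.

Let $A$ be the direct sum of the morphism complexes of $\cat{A}$. It is a dg ring with an idempotent $e_a$ for each object $a$, and its modules are understood to satisfy $X=\bigoplus e_aX$. Put $\Lambda=\bigoplus ke_a$, let $G_i$ be the span of $Q_i$, and let $G=\bigcup G_i$. As a graded ring, $A$ is the tensor algebra of $G$ over $\Lambda$. A dg module is \textbf{graded projective} if its underlying graded module is projective. It is \textbf{K-projective} if all morphisms from it to exact dg modules are null homotopic. Part (3) of the next lemma adapts a result of Positselski on cofibrant dg algebras over a field~\cite[Section~9.4]{positselski}.

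\begin{lemma}\label{lemma-free}
\begin{enumerate}
\item Every graded $A$-module has projective dimension at most $2$.
\item The kernel of a map between finitely generated projective graded $A$-modules is finitely generated.
\item Every graded projective dg module is K-projective.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graded module $X$ we have the standard exact sequence
\begin{equation}\label{eq-standard}
0\to A\otimes_\Lambda G\otimes_\Lambda X\to A\otimes_\Lambda X\to X\to0 .
\end{equation}
The first map sends $b\otimes g\otimes x$ to $b\,\partial(g,x)$. Here $\partial(c,x)=c\otimes x-1\otimes cx$ for $c\in A$, and $1$ stands for a sufficiently large sum of the $e_a$.

(1) If $X$ is free over $k$, then~\eqref{eq-standard} is a projective resolution. This applies to any submodule of a projective module.

(2) Let $K$ be such a kernel. By (1) it is projective, so it is a direct summand of a direct sum $F$ of shifts of modules $Ae_a$. Let $k'$ be the fraction field of $k$. By~\eqref{eq-standard}, the graded ring $k'\otimes A$ is hereditary, so $k'\otimes K$ is finitely generated. It therefore lies in $k'\otimes F'$ for a finite subsum $F'$ of $F$. Since $F/F'$ is torsion-free over $k$, we get $K\subseteq F'$. So $K$ is a direct summand of $F'$.

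(3) Let $X$ be a graded projective dg module. The kernel $\Omega$ of $A\otimes_\Lambda X\to X$ is a dg module. Let $\Omega_i\subseteq\Omega$ be the image of $A\otimes_\Lambda G_i\otimes_\Lambda X$. The identities
\[
\partial(cc',x)=c\,\partial(c',x)+\partial(c,c'x),\qquad
d\,\partial(c,x)=\partial(dc,x)+(-1)^{|c|}\partial(c,dx)
\]
show that $\Omega_i$ is a dg submodule and that
\[
\Omega_i/\Omega_{i-1}\cong A\otimes_\Lambda\bigl((G_i/G_{i-1})\otimes_\Lambda X\bigr),
\]
where $G_i/G_{i-1}$ has zero differential. A complex of free $k$-modules is a direct sum of two-term complexes of free modules, and hence is K-projective. So $A\otimes_\Lambda X$ and all $\Omega_i/\Omega_{i-1}$ are K-projective and graded projective. The filtration of $\Omega$ splits in graded modules, so $\Omega$ is K-projective. The sequence~\eqref{eq-standard} also splits in graded modules, so $X$ is K-projective.
\end{proof}

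We now use the standard device of adjoining the differential to the ring, as in~\cite{positselski,becker}. Let $A[\delta]=A\oplus A\delta$ be the graded ring with $|\delta|=1$, $\delta^2=0$ and $\delta c=(-1)^{|c|}c\delta+dc$. Left and right dg modules are the same as graded $A[\delta]$-modules, by the rules $\delta x=dx$ and $m\delta=(-1)^{|m|+1}dm$. Let $\Gamma$ be the ring of $\Z\times\Z$ matrices with finitely many nonzero entries whose $(i,j)$ entry lies in $A[\delta]^{i-j}$.

\begin{definition}
The \textbf{ring associated to $\cat{A}$} is the ring $S=k\oplus\Gamma$ obtained by adjoining an identity to $\Gamma$.
\end{definition}

Let $e_{a,i}$ be the matrix with $e_a$ in position $(i,i)$ and zeros elsewhere. Then $\Gamma=\bigoplus Se_{a,i}=\bigoplus e_{a,i}S$, so the ideal $\Gamma$ is projective on both sides. We write the elements of a left dg module $X$ as columns with $i$th entry in $X^i$, and those of a right dg module $M$ as rows with $i$th entry in $M^{-i}$. This identifies dg modules with the $S$-modules $N$ satisfying $\Gamma N=N$, and similarly on the right. The inclusion of dg modules into $S$-modules is exact, with right adjoint $N\mapsto\Gamma N$. Since $m\delta\otimes x-m\otimes\delta x=\pm d(m\otimes x)$, we have
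\begin{equation}\label{eq-tensor}
M\otimes_SX\cong M\Gamma\otimes_\Gamma X\cong(M\Gamma\otimes_AX)^0/B^0(M\Gamma\otimes_AX)
\end{equation}
for any right $S$-module $M$ and left dg module $X$.

For a dg module $X$, let $CX$ be the cone of its identity map, so that
\begin{equation}\label{eq-cone}
0\to X\to CX\to\Sigma X\to0
\end{equation}
is exact. Morphisms $\Sigma^{-1}CX\to Y$ correspond to maps of graded modules $X\to Y$. So $CX$ is a projective dg module when $X$ is graded projective, and the projective generators $Se_{a,i}$ are the shifts of the $C(Ae_a)$. Hence projective dg modules are exact, graded projective, and projective as $S$-modules.

\begin{lemma}\label{lemma-trivial}
Exact dg modules, and $S$-modules annihilated by $\Gamma$, have projective dimension at most $2$ over $S$.
\end{lemma}

\begin{proof}
A second syzygy $X$ of an exact dg module, formed in dg modules, is exact. By Lemma~\ref{lemma-free} it is graded projective and hence contractible. So it is a direct summand of the projective $CX$. For the other claim, $S/\Gamma=k$ has projective dimension at most $1$ over $S$, and $k$ has global dimension at most $1$.
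\end{proof}

\begin{proposition}\label{prop-ding-chen}
$S$ is a Ding-Chen ring.
\end{proposition}

\begin{proof}
A map $S^m\to S^n$ is right multiplication by a matrix $c+\gamma$, where $c$ has entries in $k$ and $\gamma$ has entries in $e\Gamma e$ for some finite sum $e$ of the $e_{a,i}$. It is the direct sum of a map $(Se)^m\to(Se)^n$ and the map $(S(1-e))^m\to(S(1-e))^n$ given by $c$. The first has finitely generated kernel by Lemma~\ref{lemma-free}(2). Since $S$ is flat over $k$, the second has the finitely generated kernel $S(1-e)\otimes_k\ker c$. So $S$ is left coherent, and by symmetry right coherent.

Let $E$ be an injective $S$-module. Then $\Gamma E$ is an injective dg module. So it is a direct summand of $C(\Gamma E)$, and is exact. Lemma~\ref{lemma-trivial} applies to $\Gamma E$ and $E/\Gamma E$, and so $E$ has projective dimension at most $2$. The same holds on the right. For finitely presented $F$, coherence now gives $\Ext^3_S(F,S)^+\cong\Tor_3^S(S^+,F)=0$. So $S$ has FP-injective dimension at most $2$ on the left, and likewise on the right.
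\end{proof}

\begin{theorem}\label{thm-dg}
There are triangle equivalences
\[
D(\cat{A})\simeq\Stmod(S)\simeq\Sflat(S)\simeq\Sinj(S),
\]
under which an $S$-module $N\in\Stmod(S)$ corresponds to $\Gamma N\in D(\cat{A})$. Suppose $X\in D(\cat{A})$ corresponds to $P\in\Sflat(S)$ and to $I\in\Sinj(S)$.
\begin{enumerate}
\item For a right $S$-module $M$, the complex $M\otimes_SP$ is exact if and only if $M\Gamma\dtensor_{\cat{A}}X=0$.
\item For a left $S$-module $N$, the complex $\Hom_S(N,I)$ is exact if and only if $\RHom(\Gamma N,X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-free}(3), $D(\cat{A})$ is the homotopy category of graded projective dg modules. For such an $X$, splicing the shifts of~\eqref{eq-cone} gives an exact complex $P_X$ of projective $S$-modules with $Z^nP_X=\Sigma^nX$. A morphism $X\to Y$ of graded projective dg modules factors through a projective $S$-module if and only if it factors through the epimorphism $\Sigma^{-1}CY\to Y$; that is, if and only if it is null homotopic. So by Theorem~\ref{thm-ding-chen}(3) the inclusion induces a fully faithful functor $D(\cat{A})\to\Stmod(S)$. It is a triangle functor, because the inclusion is exact and takes each $CX$ to a projective module.

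Given an $S$-module $N$, choose a surjective quasi-isomorphism $X\to\Gamma N$ with $X$ graded projective. By Lemma~\ref{lemma-trivial}, both $X\to\Gamma N$ and $\Gamma N\to N$ are isomorphisms in $\Stmod(S)$. So the functor is an equivalence, and $N$ corresponds to $\Gamma N$. The other equivalences and (2) follow from Theorem~\ref{thm-ding-chen}.

For (1) we may take $X$ graded projective and $P=P_X$. Then $H^{n-1}(M\otimes_SP)$ is the kernel of $M\otimes_S\Sigma^nX\to M\otimes_SC\Sigma^nX$. Put $K=M\Gamma\otimes_A\Sigma^nX$. By~\eqref{eq-tensor}, this map is
\[
K^0/B^0K\to(CK)^0/B^0(CK).
\]
Since $CK$ is exact and contains $K$, the kernel is $H^0K=H^n(M\Gamma\dtensor_{\cat{A}}X)$.
\end{proof}

\section{Triangular matrix rings}\label{sec-triangular}

In this section $S$ is any Ding-Chen ring, $B$ is either $k$ or a von Neumann regular ring, and $M$ is a $(B,S)$-bimodule. We set
\[
R=\begin{pmatrix}B&M\\0&S\end{pmatrix},\qquad
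f=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Since $eRf=0$, we have $Rf=B$ and $eR=S$. Both $Re=M\oplus S$ and $fR=B\oplus M$ are two-sided ideals, with $R/Re=B$ and $R/fR=S$.

\begin{lemma}\label{lemma-right-coherent}
Suppose $M$ is flat over $B$, and $C\otimes_BM$ embeds in a direct sum of finitely presented right $S$-modules for each finitely presented right $B$-module $C$. Then $R$ is right coherent.
\end{lemma}

\begin{proof}
Let $\varphi:R^m\to R^n$ be a map of right modules. As $eRf=0$, it restricts to a map $(fR)^m\to(fR)^n$, which has the form $\beta\otimes_BfR$ for some $\beta:B^m\to B^n$. Let $C$ be the cokernel of $\beta$. We get an exact sequence $0\to K'\to\ker\varphi\to K''\to0$ with
\[
K'=\ker(\beta\otimes_BfR),\qquad K''=\ker\bigl(S^m\to(C\otimes_BM)\oplus S^n\bigr).
\]
By flatness $K'=(\ker\beta)\otimes_BfR$, which is finitely generated since $B$ is coherent. The image of $S^m$ embeds in a finitely presented $S$-module. Since $S$ is coherent, $K''$ is finitely generated too.
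\end{proof}

\begin{lemma}\label{lemma-B}
Let $J$ be a complex of injective $B$-modules such that $\Hom_B(W,J)$ is exact for all FP-injective $W$. Then $J$ is contractible. So is any complex $Q$ of projective $B$-modules such that $W\otimes_BQ$ is exact for all FP-injective right modules $W$. The same holds with sides reversed.
\end{lemma}

\begin{proof}
Every $B$-module $N$ fits into an exact sequence $0\to N\to W^0\to W^1\to0$ with $W^0$ and $W^1$ FP-injective. So $\Hom_B(N,J)$ is exact for all $N$. Taking $N=B$ and $N=Z^nJ$ shows that $J$ is split exact. Similarly $N\otimes_BQ$ is exact for all right modules $N$, and Theorem~\ref{thm-pure} applies.
\end{proof}

\begin{theorem}\label{thm-triangular}
Assume $R$ is right coherent. Then $Re\otimes_S-$ and $\Hom_S(Re,-)$ induce triangle equivalences
\begin{align*}
\{P\in\Sflat(S)\mid M\otimes_SP\text{ is exact}\}&\simeq\Sflat(R),\\
\{I\in\Sinj(S^{\op})\mid \Hom_S(M,I)\text{ is exact}\}&\simeq\Sinj(R^{\op}).
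\end{align*}
\end{theorem}

\begin{proof}
Both functors are fully faithful on modules, since $S=eRe$, and hence on chain homotopy categories. The first preserves projectives and the second preserves injectives.

We note two facts about right modules. Restriction along $R\to B$ has the exact left adjoint $-\otimes_RB=-\otimes_RRf$. The functor $W\mapsto We$ has the exact left adjoint $-\otimes_SeR$. So both preserve injectives. They also preserve pure monomorphisms, and therefore FP-injectives.

Let $P$ be a complex of projective $S$-modules. Then $Re\otimes_SP$ is exact if and only if $P$ and $M\otimes_SP$ are. In that case $W\otimes_RRe\otimes_SP=We\otimes_SP$ is exact for each FP-injective $W$, by Theorem~\ref{thm-ding-chen}(1). So $Re\otimes_SP\in\Sflat(R)$ if and only if $P$ lies in the category on the left.

Now let $X\in\Sflat(R)$. Tensoring $0\to Re\to R\to B\to0$ with $X$ gives
\[
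0\to Re\otimes_SeX\to X\to B\otimes_RX\to0 .
\]
Here $eX$ is a complex of projective $S$-modules, as $eR=S$. The terms of $Q=B\otimes_RX$ are projective over $B$, and so over $R$, as $B=Rf$. Thus the sequence is degreewise split. For each FP-injective right $B$-module $W$, the complex $W\otimes_BQ=W\otimes_RX$ is exact. So $Q$ is contractible by Lemma~\ref{lemma-B}, and $X$ is homotopy equivalent to $Re\otimes_SeX$. This proves the first equivalence.

Let $I$ be a complex of injective right $S$-modules. Then $\Hom_S(Re,I)$ is exact if and only if $I$ and $\Hom_S(M,I)$ are. In that case it lies in $\Sinj(R^{\op})$, because
\[
\Hom_R(W,\Hom_S(Re,I))\cong\Hom_S(We,I)
\]
is exact for each FP-injective $W$, again by Theorem~\ref{thm-ding-chen}(1).

Finally let $Y\in\Sinj(R^{\op})$. Applying $\Hom_R(-,Y)$ to $0\to Re\to R\to B\to0$ gives
\[
0\to J\to Y\to\Hom_S(Re,Ye)\to0,\qquad J=\Hom_R(B,Y).
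\]
The terms of $Ye$ are injective over $S$. The terms of $J$ are injective over $B$, hence over $R$, so the sequence is degreewise split. For each FP-injective right $B$-module $W$, the complex $\Hom_B(W,J)=\Hom_R(W,Y)$ is exact. So $J$ is contractible, and $Y$ is homotopy equivalent to $\Hom_S(Re,Ye)$.
\end{proof}

\section{The classification of stable module categories}\label{sec-main}

Combining the last two sections gives the realization half of the classification.

\begin{proposition}\label{prop-realize}
Let $\cat{A}$ be a small dg category and $M$ a right dg module. There is a right coherent ring $R$ with $\Sflat(R)\simeq\cat{K}(M)$ and $\Sinj(R^{\op})\simeq M^{\perp}$.
\end{proposition}

\begin{proof}
We may assume that $\cat{A}$ is semi-free and $M$ is graded projective. Let $S$ be the ring associated to $\cat{A}$, and let $R=\left(\begin{smallmatrix}k&M\\0&S\end{smallmatrix}\right)$. The module $M$ is free over $k$, and~\eqref{eq-cone} gives a $k$-split embedding of $M$ into a projective $S$-module, hence into a free one. So for a finitely generated $k$-module $C$, the module $C\otimes_kM$ embeds in a direct sum of copies of the finitely presented module $C\otimes_kS$. By Lemma~\ref{lemma-right-coherent}, $R$ is right coherent. Now apply Theorems~\ref{thm-triangular} and~\ref{thm-dg}.
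\end{proof}

The next two propositions show that no other categories occur, even over rings that are not coherent.

\begin{proposition}\label{prop-kernel}
For any ring $R$, both $\Sflat(R)$ and $\Sproj(R)$ are tensor kernels.
\end{proposition}

\begin{proof}
In either case there is one right module $W$ such that a complex of projectives $P$ belongs to the category if and only if $W\otimes_RP$ is exact. For $\Sproj(R)$, take the direct sum of $R$ and a set of absolutely clean modules giving all others by transfinite extension. For $\Sflat(R)$, take the direct sum of $R$ and the injective envelopes of the finitely generated right modules. This suffices because, for injective $E$, each cycle of $E\otimes_RP$ lies in $E'\otimes_RP$ for some such envelope $E'$ which is a summand of $E$.

Let $\cat{C}$ be a skeleton of the category of finitely presented $R$-modules, and view $\cat{A}=\cat{C}^{\op}$ as a dg category concentrated in degree zero. The functor $X\mapsto\Hom_R(-,X)|_{\cat{C}}$ identifies pure projective $R$-modules with projective $\cat{A}$-modules. By Theorem~\ref{thm-pure}, exact complexes of projective $\cat{A}$-modules are contractible. So every complex of projective $\cat{A}$-modules is homotopy equivalent to its K-projective resolution. Hence $D(\cat{A})$ is the homotopy category of all complexes of pure projective $R$-modules.

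Write $\sHom$ for homomorphisms modulo those factoring through a projective. Let $T$ be the right $\cat{A}$-module $\bigoplus_{C\in\cat{C}}\sHom(C,-)$. For a complex $X$ of pure projectives we have
\[
T\dtensor_{\cat{A}}X=\bigoplus_{C\in\cat{C}}\sHom(C,X).
\]
We claim that this is exact if and only if $X$ is homotopy equivalent to a complex of projectives. The ``if'' part is clear.

For the converse, note that $\sHom(-,X)$ is obtained from the K-projective complex $X$ by extending scalars from $\cat{C}$ to its quotient by the projectives. So it is K-projective over that quotient. If it is exact, it is therefore contractible. By projectivity a contraction lifts to maps $h:X^n\to X^{n-1}$. Put $\varphi=1-dh-hd$. For each $u:C\to X^n$ with $C\in\cat{C}$, the map $\varphi u$ factors through a projective. By Lazard's criterion,
\[
F=\varinjlim\,(X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots)
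\]
is a complex of flat modules. Since $\varphi$ is homotopic to the identity, $\Hom_R(C,X)\to\Hom_R(C,F)$ is a quasi-isomorphism for all $C\in\cat{C}$. Theorem~\ref{thm-pure} gives a map $P\to F$ with the same property, where $P$ is a complex of projectives. So $X\cong P$ in $D(\cat{A})$, proving the claim.

It follows that our category is equivalent to $\cat{K}(M)$ for $M=T\oplus(W\otimes_R-)|_{\cat{C}}$.
\end{proof}

The injective case is a standard consequence of known results.

\begin{proposition}\label{prop-well}
For any ring $R$, the category $\Sinj(R)$ is algebraic and well generated.
\end{proposition}

\begin{proof}
For an exact complex of injectives $I$ we have $H^{n+1}\Hom_R(W,I)\cong\Ext^1_R(W,Z^nI)$. So by Eklof's lemma a set of absolutely clean modules suffices in the definition of $\Sinj(R)$. Let $W$ be the direct sum of this set and $R$, with injective resolution $W\to E$. The cone of this map is exact and bounded below, so all chain maps from it to complexes of injectives are null homotopic. Hence $\Sinj(R)$ is the right orthogonal of the shifts of $E$ in the homotopy category of injective modules. That category is well generated~\cite{neeman-inj}, and so $\Sinj(R)$ is too.
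\end{proof}

\begin{theorem}\label{thm-main}
Let $\cat{T}$ be a triangulated category.
\begin{enumerate}
\item The following are equivalent.
\begin{itemize}
\item $\cat{T}$ is a tensor kernel.
\item $\cat{T}\simeq\Sflat(R)$ for some right coherent ring $R$.
\item $\cat{T}\simeq\Sflat(R)$ for some ring $R$.
\item $\cat{T}\simeq\Sproj(R)$ for some ring $R$.
\end{itemize}
\item The following are equivalent.
\begin{itemize}
\item $\cat{T}$ is algebraic and well generated.
\item $\cat{T}\simeq\Sinj(R)$ for some left coherent ring $R$.
\item $\cat{T}\simeq\Sinj(R)$ for some ring $R$.
\end{itemize}
\item $\cat{T}$ is algebraic and compactly generated if and only if $\cat{T}\simeq\Stmod(S)$ for some Ding-Chen ring $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop-realize} and~\ref{prop-kernel}, since $\Sflat=\Sproj$ over right coherent rings. Part (2) follows from Theorem~\ref{thm-porta} and Propositions~\ref{prop-realize} and~\ref{prop-well}. Part (3) follows from Proposition~\ref{prop-ding-chen} and Theorems~\ref{thm-porta},~\ref{thm-dg} and~\ref{thm-ding-chen}(2).
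\end{proof}

Recall that a module is \textbf{Gorenstein injective} if it is a cycle of an exact complex of injectives $Y$ with $\Hom(E,Y)$ exact for all injective $E$. The stable category of these modules is equivalent to the homotopy category of such complexes.

\begin{corollary}
Every well generated algebraic triangulated category is the stable category of Gorenstein injective modules over some left coherent ring. In particular this holds for the derived category of any Grothendieck category.
\end{corollary}

\begin{proof}
For the ring of Proposition~\ref{prop-realize} we have $B=k$, so FP-injective $B$-modules are injective. The last paragraph of the proof of Theorem~\ref{thm-triangular} therefore applies to every complex $Y$ of right modules as above. The paragraph before it then gives $Y\in\Sinj(R^{\op})$. Derived categories of Grothendieck categories are algebraic, and are well generated by~\cite{neeman-manifold}.
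\end{proof}

\begin{corollary}
Every compactly generated algebraic triangulated category is a flat stable module category, and every flat stable module category is the injective stable module category of some ring. Neither converse holds.
\end{corollary}

\begin{proof}
We have $D(\cat{A})=\cat{K}(0)$, and tensor kernels are algebraic and well generated.

For the first converse we use a variant of Keller's example~\cite{keller-smashing}. Let $O$ be a valuation domain with maximal ideal $\mathfrak{m}=\mathfrak{m}^2\neq0$. Then $\cat{K}(O/\mathfrak{m})$ contains $\mathfrak{m}$. Its inclusion into $D(O)$ has the coproduct-preserving right adjoint $\mathfrak{m}\otimes_O-$. So its compact objects are perfect complexes, and they vanish by Nakayama's lemma.

For the second, note that a nonzero tensor kernel has a nonzero coproduct-preserving functor to abelian groups, namely total homology. Let $\cat{G}$ be a nonzero Grothendieck category with no simple objects in which all short exact sequences split~\cite{GO}. Sheaves of vector spaces on an atomless complete Boolean algebra are an example. We show that $D(\cat{G})$ has no such functor. Each complex is the coproduct of its shifted homology objects, so it is enough to consider a coproduct-preserving functor $H$ on $\cat{G}$.

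Suppose $0\neq x\in H(X)$, and consider the subobjects $X'$ for which $x$ survives in $H(X/X')$. Along a continuous well-ordered chain of them, $X$ splits as the coproduct of the first term, the successive quotients, and the quotient by the union. Since $x$ has only finitely many nonzero components, it survives modulo the union. So there is a maximal such $X'$. As $X/X'$ is not simple, it is a direct sum of two nonzero objects. By maximality $x$ vanishes in both, a contradiction.
\end{proof}

\section{Independence of the projective and injective categories}\label{sec-independence}

Theorem~\ref{thm-triangular} computes $\Sflat(R)$ and $\Sinj(R^{\op})$. We now arrange in addition that $\Sinj(R)=0$. The first lemma uses the notation of Section~\ref{sec-triangular}. We say that an object \textbf{generates} a triangulated category if only zero objects are right orthogonal to all of its shifts.

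\begin{lemma}\label{lemma-other-side}
Suppose $B$ is von Neumann regular and $M\otimes_SF$ is projective over $B$ for every finitely presented $S$-module $F$.
\begin{enumerate}
\item If $\Tor_1^S(M,F)$ is finitely generated over $B$ for all such $F$, then $R$ is left coherent.
\item If $\Hom_B(M,V)$ generates $\Stmod(S)$ for some $B$-module $V$, then $\Sinj(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $\varphi:R^m\to R^n$ of left modules restricts to a map $(Re)^m\to(Re)^n$ of the form $Re\otimes_S\sigma$, with $\sigma:S^m\to S^n$. Let $F$ be the cokernel of $\sigma$. On the summand $(Rf)^m$, the map $\varphi$ induces
\[
\psi:B^m\to B^n\oplus(M\otimes_SF).
\]
Over a von Neumann regular ring, finitely generated submodules of projective modules are direct summands. So $\psi$ has finitely generated kernel and projective cokernel.

(1) We have an exact sequence $0\to\ker(Re\otimes_S\sigma)\to\ker\varphi\to\ker\psi\to0$. The module $\ker\sigma$ is finitely generated, and the cokernel of $Re\otimes_S\ker\sigma\to\ker(Re\otimes_S\sigma)$ is $\Tor_1^S(M,F)$. So $\ker\varphi$ is finitely generated.

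(2) Let $W=\Hom_B(fR,V)$. Taking $F=S$ in the hypothesis shows that $fR$ is projective over $B$. So $\Ext^1_R(C,W)\cong\Ext^1_B(fC,V)$ for every $R$-module $C$. If $C$ is the cokernel of $\varphi$, then $fC$ is the cokernel of $\psi$, which is projective. Hence $W$ is FP-injective, and so absolutely clean.

Let $Y\in\Sinj(R)$. Applying $\Hom_R(-,Y)$ to $0\to fR\to R\to S\to0$ gives
\[
0\to I\to Y\to\Hom_B(fR,fY)\to0,\qquad I=\Hom_R(S,Y).
\]
The terms of $I$ are injective over $S$. They are also injective over $R$, because $S=eR$ is a projective right $R$-module. So the sequence is degreewise split. Since $Rf=B$, the complex $fY$ is an exact complex of injective $B$-modules. The ring $B$ is Ding-Chen, so $fY$ is contractible by Theorem~\ref{thm-ding-chen}(1) and Lemma~\ref{lemma-B}.

Thus $Y$ is homotopy equivalent to $I$. It follows that $I$ is exact, and so is
\[
\Hom_R(W,I)\cong\Hom_S(eW,I)\cong\Hom_S(\Hom_B(M,V),I).
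\]
By Theorem~\ref{thm-ding-chen} and the hypothesis, $I$ is contractible.
\end{proof}

\begin{proposition}\label{prop-one-sided}
Let $k$ be a field, $\cat{A}$ a small dg category, and $M_0$ a right dg module. There is a right coherent $k$-algebra $R$ with
\[
\Sproj(R)\simeq\cat{K}(M_0),\qquad\Sinj(R^{\op})\simeq M_0^{\perp},
\]
and with $\Sinj(R)=0$ and $\Sproj(R^{\op})=0$. If $M_0=0$, then $R$ is also left coherent.
\end{proposition}

\begin{proof}
\emph{Step 1: sequences and towers.}
Let $\cat{B}$ be the tensor product of $\cat{A}$ with the path category of a half-infinite linear quiver. We orient the quiver so that right dg $\cat{B}$-modules are sequences $Y_0\to Y_1\to\cdots$ of right dg $\cat{A}$-modules. Left dg $\cat{B}$-modules are then towers $X_0\leftarrow X_1\leftarrow\cdots$.

For a right dg $\cat{A}$-module $U$, let $U_{\geq n}$ be the sequence which is zero before place $n$ and constantly $U$ from there on. Then
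\[
U_{\geq n}\dtensor_{\cat{B}}X\cong U\dtensor_{\cat{A}}X_n,\qquad
\RHom(U_{\geq n},Y)\cong\RHom(U,Y_n).
\]
Let $L$ be the sequence with zero transition maps having in each place the direct sum of all representable right $\cat{A}$-modules. Let $N$ be the tower defined in the same way from the representable left modules. A representable tower is nonzero in only finitely many places, so it is a finite iterated extension of summands of $N$. Hence $N$ generates $D(\cat{B})$.

Let $L'$ be any sequence with zero transition maps that has $L$ as a direct summand. It is a direct sum of sequences $U_{\geq n}/U_{\geq n+1}$, one for each $n$, where each $U$ has all representables as summands. By the formulas above, $\cat{K}(L')$ and $(L')^{\perp}$ consist of the towers and the sequences whose transition maps are quasi-isomorphisms. Evaluation at $0$ identifies these categories with $D(\cat{A})$ and $D(\cat{A}^{\op})$, the inverse being the constant diagram functor. Therefore
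\begin{equation}\label{eq-towers}
\cat{K}\bigl((M_0)_{\geq0}\oplus L'\bigr)\simeq\cat{K}(M_0),\qquad
\bigl((M_0)_{\geq0}\oplus L'\bigr)^{\perp}\simeq M_0^{\perp}.
\end{equation}

\emph{Step 2: the ring.}
Let $S=k\oplus\Gamma$ be the ring associated to a semi-free resolution of $\cat{B}$, and regard dg $\cat{B}$-modules as $S$-modules. Choose an infinite dimensional vector space $V$ of dimension at least those of $L$ and $N$. Put
\begin{align*}
B&=k\times\End_k(V)^{\op}\times\End_k(V),\\
M'&=(M_0)_{\geq0}\oplus\Hom_k(V,L)\oplus\Hom_k(N,V).
\end{align*}
Then $B$ is von Neumann regular, and $M'$ is a $(B,S)$-bimodule, each factor of $B$ acting on the corresponding summand. Define $M$ by the exact sequence of bimodules
\begin{equation}\label{eq-syzygy}
0\to M\to M'\otimes_kS\to M'\to0,
\end{equation}
and let $R=\left(\begin{smallmatrix}B&M\\0&S\end{smallmatrix}\right)$.

\emph{Step 3: coherence.}
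All $B$-modules are flat, finitely presented ones are projective, and $M$ embeds in a free $S$-module. So $R$ is right coherent by Lemma~\ref{lemma-right-coherent}.

Let $F$ be a finitely presented $S$-module. Resolving $F$ by finitely generated free modules, we find that $\Tor_i^S(M',F)$ is
\[
\Tor_i^S((M_0)_{\geq0},F)\oplus\Hom_k(V,\Tor_i^S(L,F))\oplus\Hom_k(\Ext^i_S(F,N),V).
\]
As vector spaces, $\Tor_i^S(L,F)$ and $\Ext^i_S(F,N)$ are isomorphic to summands of $V$. So $\Tor_i^S(M',F)$ is projective over $B$, and it is finitely generated if $M_0=0$. In particular $M'$ is projective over $B$. From~\eqref{eq-syzygy} we get $\Tor_1^S(M,F)\cong\Tor_2^S(M',F)$ and an exact sequence
\[
0\to\Tor_1^S(M',F)\to M\otimes_SF\to M'\otimes_kF\to M'\otimes_SF\to0 .
\]
The other three terms are projective over $B$, so $M\otimes_SF$ is as well. Thus Lemma~\ref{lemma-other-side} applies, and $R$ is left coherent if $M_0=0$.

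\emph{Step 4: the four categories.}
Since $M'\otimes_kS$ is free over $S$, we may replace $M$ by $M'$ in the exactness conditions of Theorem~\ref{thm-triangular}. Any ideal of $S$ annihilating $L$ and $N$ also annihilates $\Hom_k(V,L)$ and $\Hom_k(N,V)$. So $M'\Gamma=(M_0)_{\geq0}\oplus L'$, where $L'$ is a dg $\cat{B}$-module with zero transition maps. Also $L$ is a summand of $\Hom_k(V,L)$, and hence of $L'$. The two equivalences now follow from Theorems~\ref{thm-triangular} and~\ref{thm-dg} and from~\eqref{eq-towers}.

Finally, view $V$ as a $B$-module through the third factor. Evaluation is an $S$-linear map
\[
N\to\Hom_{\End_k(V)}(\Hom_k(N,V),V)=\Hom_B(M',V).
\]
It is bijective, because the same map is bijective with $V$ in place of $N$, and $N$ is a summand of $V$ as a vector space. The sequence~\eqref{eq-syzygy} splits over $B$, so it yields an exact sequence of $S$-modules
\[
0\to N\to\Hom_k(S,N)\to\Hom_B(M,V)\to0 .
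\]
The middle term is injective. So $\Hom_B(M,V)\cong\Sigma N$ in $\Stmod(S)\simeq D(\cat{B})$, and this object generates by Step 1. Lemma~\ref{lemma-other-side}(2) gives $\Sinj(R)=0$, and Lemma~\ref{lemma-zero} gives $\Sproj(R^{\op})=0$.
\end{proof}

\begin{theorem}\label{thm-independence}
Let $k$ be a field and let $\cat{S}$ and $\cat{T}$ be $k$-linear triangulated categories. There is a $k$-algebra $R$ with
\[
\Sproj(R)\simeq\cat{S}\qquad\text{and}\qquad\Sinj(R)\simeq\cat{T}
\]
if and only if $\cat{S}$ is a tensor kernel and $\cat{T}$ is algebraic and well generated. In that case $R$ can be taken right coherent if $\cat{T}$ is compactly generated, left coherent if $\cat{S}$ is compactly generated, and coherent on both sides if both are.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm-main}. Conversely, write $\cat{S}\simeq\cat{K}(M_1)$ and $\cat{T}\simeq M_2^{\perp}$, for right dg modules $M_1$ and $M_2$ over two dg categories. By Theorem~\ref{thm-porta} we may take $M_i=0$ when the corresponding category is compactly generated. Let $R_1$ and $R_2$ be the algebras given by Proposition~\ref{prop-one-sided}, and put $R=R_1\times R_2^{\op}$. Each stable module category of $R$ is the product of those of its factors. So $\Sproj(R)\simeq\cat{S}\times0$ and $\Sinj(R)\simeq0\times\cat{T}$. The coherence statements follow from those for $R_1$ and $R_2$.
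\end{proof}

We close by returning to the question in~\cite{gil-flat}. Over a left and right coherent ring, $\Sproj(R)$ is the homotopy category of the Gorenstein flat and the Ding projective model structures, and $\Sinj(R)$ is that of the Ding injective model structure. By Theorem~\ref{thm-independence} these can be the derived categories of any two dg algebras over a given field. So coherence alone forces no relation between them. We have not given a ring-theoretic criterion for when they agree. We also do not know whether Theorem~\ref{thm-independence} holds for $k=\Z$, since the proof uses the regularity of $\End_k(V)$. Finally, our rings are not noetherian, and the classification does not say which of these categories come from noetherian rings.

\end{document}
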